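# A short proof of the sandwich classification of groups normalized by the odd unitary group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Voronetsky's classification of the subgroups of $\mathrm{GL}(P)$ normalized by the elementary odd unitary group. We deduce it from one commutator formula that involves no form parameter. We also prove a double commutator formula that needs no bound on the odd part of $P$.

## 1. Introduction

Voronetsky [V] classified the subgroups of $\mathrm{GL}(P)$ normalized by $\mathrm{EU}(P)$ (Theorem B below). His theorem joins two lines of work. Overgroups of elementary classical groups were described by Vavilov–Petrov [VP], You [Y] and Petrov [P1]. Subgroups of odd unitary groups normalized by the elementary subgroup were described by Bak–Preusser [BP]. Some of these results allow smaller rank than [V].

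Preusser found short proofs for the second problem over commutative rings [Pr1], and for $\mathrm{GL}_n$ over almost commutative rings [Pr2]. Danilevich [D] adapted the method to isotropic odd orthogonal groups. These proofs do not treat overgroups, and I know of no proof of the full theorem other than the original one.

Throughout, $l\ge4$, and $i,j,m,n$ denote nonzero integers between $-l$ and $l$. Indices are *independent* if their absolute values are distinct. A *framed ring* is a ring $C$ with an involution and orthogonal idempotents $e_{-l},\dots,e_0,\dots,e_l$ of sum $1$, such that $\bar e_i=e_{-i}$ and
$$C_{ij}C_{jm}=C_{im},\qquad\text{where }C_{ij}=e_iCe_j .$$
We call the last condition *fullness*. Products of additive groups always mean additive spans.

The *root elements* of $C^*$ are

- $1+a-\bar b$ with $a,b\in C_{ij}$ and $i\ne\pm j$;
- $1+x+y+z$ with $x\in e_0Ce_i$, $y\in C_{-i,i}$ and $z\in e_{-i}Ce_0$.

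Let $E=E(C)$ be generated by the elements $1+a-\bar a$ with $a\in C_{ij}$, $i\neq\pm j$. If $E$ normalizes $G\le C^*$, let $N(G)$ be generated by the $E$-conjugates of the root elements lying in $G$.

Suppose that $C$ is an algebra over a commutative ring $k$ and that the involution is $k$-linear. Call $C$ *locally finite* if each finite subset lies in a subring that is a finitely generated module over a finitely generated subring of $k$. This property passes to subalgebras. The Capelli polynomial is
$$c_r=\sum_{\sigma\in S_r}\operatorname{sgn}(\sigma)\,y_0x_{\sigma(1)}y_1\cdots x_{\sigma(r)}y_r .$$
It vanishes on any algebra spanned by fewer than $r$ elements over a commutative ring. We write $[a,b]=aba^{-1}b^{-1}$, $a^b=b^{-1}ab$ and $[X,Y,Z]=[[X,Y],Z]$.

**Theorem A.** *Let $C$ be a locally finite framed ring, and let $G\le C^*$ be normalized by $E$.*

1. *$[G,E,E]=N(G)$.*
2. *If $c_{4l^2}$ vanishes on $e_0Ce_0$, then $[G,E]=N(G)$.*

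**What is new.** Part 1, which assumes nothing more about $e_0Ce_0$, appears to be new. Part 2 weakens the hypothesis of [V] to a polynomial identity and gives Theorem B in full. Some hypothesis is needed in part 2, by the example in [V, §10].

The main contribution is the proof. The original argument uses topologies on elementary groups and their conjugation calculus, a separate proof of the commutator formula, four extraction rules and five local extraction lemmas. We use none of these. After localizing, we consider the stabilizer of the *set of all subgroups of a given level*. It is a group by definition, and one computation on a big cell shows that it contains $[G,E]$. The hypothesis on $e_0Ce_0$ enters once, after all localization is over. No lemma of [V] is used.

The ring $C\times C$ and the levels come from [V]. The Heisenberg formalism follows [P2] and [V2]. The Noetherian reduction is Bak's [B], and the doubling in §5 is Stein's [S]. The commutators in Step 1 of Proposition 4 are variants of those in [V] and [Pr1].

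## 2. Notation and the classification theorem

Put $e=1-e_0$, $e_+=e_1+\dots+e_l$ and $A'=eAe$ for a framed ring $A$. Let $U(A)=\{g\in A^*:\bar g=g^{-1}\}$ and $\tau(a)=1+a-\bar a$. All formulas in this section are checked by multiplying out.

### The Heisenberg group

The pairs $h=(x,y)\in A^2$ with $y+\bar y+\bar xx=0$ form a group under
$$(x,y)\dotplus(x',y')=(x+x',\ y+y'-\bar xx').$$
Put $\pi h=x$, $\operatorname{tr}h=y$, $h\cdot a=(xa,\bar aya)$ and $\phi(a)=(0,a-\bar a)$. The maps $h\mapsto h\cdot a$ are endomorphisms, and $\phi(A)$ is central. Let $h^*=(x,\bar y)$; this is the inverse of $h\cdot(-1)$. We have
$$h\cdot(a+b)=h\cdot a\dotplus h\cdot b\dotplus\phi(\bar bya),\qquad [h,h']=\phi(-\bar xx').\tag{1}$$
Let $\mathcal H$ be the subgroup where $x\in e_0A$. The map $q(x,y)=(e_0x,\ y+\bar xe_+x)$ takes values in $\mathcal H$ and fixes $\mathcal H$. It satisfies
$$q(h\cdot a)=q(h)\cdot a,\qquad q(h\dotplus h')=q(h)\dotplus q(h')\dotplus\phi(\bar x'e_+x).\tag{2}$$
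For $g\in U(A)$ put $\gamma(g)=(g-1,\bar g-1)$.

### Unipotent radicals

Let $v$ be a sum of idempotents $e_i$ with independent indices, and put $v^\perp=1-v-\bar v$. On pairs with $x\in v^\perp Av$ and $y\in\bar vAv$, the map
$$T(x,y)=1+x-\bar x+y$$
is an injective homomorphism to $U(A)$. Call its image $U_v$, and write $U_i$ for $U_{e_i}$. The *root elements of $U(A)$* are $\tau(a)=T(a,0)$ for $a\in A_{ij}$, $i\neq\pm j$, and $T(h)$ for $h\in\mathcal H\cdot e_i$.

If $a\in A_{ij}$ and $b\in A_{jm}$, with $j\ne\pm i,\pm m$ and $i\ne m$, then
$$[\tau(a),\tau(b)]=\tau(ab),\qquad (a-\bar a)(b-\bar b)=ab.\tag{3}$$
Hence $E(A)$ is perfect, and $E(A)-1$ spans $A'$ additively.

Let $T(h)=T(x,y)\in U_v$. If $f\in U(A)$ and $f-1\in v^\perp Av^\perp$, then
$$[f,T(h)]=T(\gamma(f)\cdot x)=T\big((f-1)x,\ \bar x(\bar f-1)x\big).\tag{4}$$
If $i\ne j$ both occur in $v$ and $a\in A_{ij}$, then $T(h)^{\tau(a)}=T(h\cdot(1+a))$, so
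$$T(h)^{-1}T(h)^{\tau(a)}=T(h\cdot a)\,\tau(-\bar ya)\in U_j.\tag{5}$$
Finally, root elements satisfy
$$q\gamma(\tau(a))=\phi(\bar a),\qquad q\gamma(T(h))=h^*\dotplus\phi(\overline{\pi h}).\tag{6}$$

### The general linear group as a unitary group

Give $\mathcal A=C\times C$ the *exchange involution* $\overline{(a,b)}=(\bar b,\bar a)$, and embed $C$ diagonally. We identify $C^*$ with $U(\mathcal A)$ by $g\mapsto(g,\bar g^{-1})$. The two notions of root element then agree.

### The setting of [V]

Let $K$ be a commutative ring with involution. Let $P=P_0\perp\mathrm H(P_1)\perp\dots\perp\mathrm H(P_l)$ be a quadratic bimodule over quadratic $K$-algebras, with nondegenerate hermitian form. Write $\mathrm H(P_i)=P_i\oplus P_{-i}$, and assume that each $P_i$ is a direct summand of a power of each $P_j$ for nonzero $i,j$. Then $C=\operatorname{End}(P)$ is framed by the adjoint involution and the projections, and $\mathrm{GL}(P)=C^*$.

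About the unitary group we need only that
$$E\le \mathrm U(P)\le U(C).$$
For the first inclusion, expand the quadratic form at $p+(ap-\bar ap)$. It vanishes at $ap-\bar ap\in P_i\oplus P_{-j}$, and the two cross terms cancel by adjointness.

The group $\mathsf E=\mathrm{EU}(P)$ is generated by the root elements in $\mathrm U(P)$. Form $\mathcal H$ over $\mathcal A$. Let $\Lambda\le\mathcal H$ be generated by $\phi(C')$ and all $h\in\mathcal H\cdot e_i$ with $T(h)\in\mathrm U(P)$.

An *augmented level* is a pair $L=(I,\Gamma)$ of subgroups of $\mathcal A$ and $\mathcal H$ with the following properties. First, $I=\bar I$ is an ideal of the ring $R_L$ generated by $I,K,C',\pi\Lambda,\overline{\pi\Lambda}$. Second,
$$\pi\Gamma,\ \operatorname{tr}\Gamma\subseteq I,\qquad \Gamma\cdot R_L,\ \Lambda\cdot I,\ \phi(I)\subseteq\Gamma,\qquad e_0Ie=\pi(\Gamma\cdot e).$$
A *level* is a class of augmented levels with the same $Ie$ and $\Gamma\cdot e$. Its least member is denoted $\lfloor L\rfloor$; we construct it in §7.

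The *root elements of $L$* are those with $a\in I$ or $h\in\Gamma$, respectively. By fullness and (1), they determine the level. Their $\mathsf E$-conjugates generate the group $\mathrm{EU}(P,L)$. Put $\mathrm{EU}(P,\widehat L)=\mathrm{EU}(P,L)\,\mathsf E$. For an augmented level define
$$\mathrm U(P,L)=\{g\in C^*: g-1\in I,\ q\gamma(g)\in\Gamma\},$$
$$\mathrm{GU}(P,L)=\{g\in C^*: g\text{ normalizes }\mathrm U(P,L),\ [g,\mathrm{EU}(P,\widehat L)]\subseteq \mathrm U(P,L)\}.$$

These are the definitions of [V, §8], with the group $\mathcal H$ of [V] written in the coordinates $(\pi,\operatorname{tr})$. There are two differences of form. First, [V] requires closure only under the generators of $R_L$, which is equivalent by (1). Second, in place of $q\gamma(g)$ it uses $\varepsilon\cdot g\mathbin{\dot-}\varepsilon$, where $\varepsilon=(e_0,\,e_+-(0,1))$. This element equals $q\gamma(g)\dotplus\phi(e_+(g-1))$, so it defines the same set.

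**Theorem B** (Voronetsky). *Suppose that $C$ is quasi-finite over $K$, that $l\geq4$, and that $\operatorname{End}(P_0)$ is generated by fewer than $4l^2$ elements as a $K$-module. A subgroup $G\le\mathrm{GL}(P)$ is normalized by $\mathrm{EU}(P)$ if and only if*
$$\mathrm{EU}(P,L)\le G\le \mathrm{GU}(P,\lfloor L\rfloor)$$
*for some level $L$. This level is unique, and $[G,\mathrm{EU}(P)]=\mathrm{EU}(P,L)$.*

## 3. The level of a subgroup

Let $B\subseteq A$ be framed rings with the same involution and idempotents, and let $E=E(B)$. Fix a multiplicative monoid $S\subseteq B^*$ of symmetric elements central in $A$. A statement holds *for almost all $s$* if it holds on some set $s_0S$ with $s_0\in S$. We shall take either $S=\{1\}$ or the set of denominators of a localization.

Call $X\le U(A)$ *stable* if, for each generator $\tau(b)$ of $E$, the element $\tau(sb)$ normalizes $X$ for almost all $s$. Call $X$ *thick* if $\tau(sb)\in X$ for almost all $s$. Define the group
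$$M_v(X)=\{T(h)\in U_v: T(h\cdot s)\in X\text{ for almost all }s\}.$$
Membership in it is unchanged when $h$ is replaced by $h\cdot s$. In $M_v$, the idempotent $v$ always has one or two summands.

**Lemma 1.** *To each stable $X$ one can attach a $B'$-bimodule $I=I_X\subseteq A'$ and a group $\Gamma=\Gamma_X\le\mathcal H\cdot e$ such that*
$$I=\bar I,\qquad \operatorname{tr}\Gamma\subseteq I,\qquad \phi(I),\ \Gamma\cdot B'\subseteq\Gamma,$$
*and such that, for $T(x,y)\in U_v$,*
$$T(x,y)\in M_v(X)\iff ex\in I\ \text{ and }\ q(x,y)\in\Gamma.\tag{7}$$
*Any one of the groups $M_v(X)$ determines $(I,\Gamma)$. Each of them is generated by root elements $\tau(a)$ and $T(h)$ with $a\in I$, $h\in\Gamma$. If a stable group $Y$ normalizes $X$, for example $Y=X$, then*
$$I_XI_Y,\ I_YI_X,\ \overline{\pi\Gamma_Y}\,\pi\Gamma_X\subseteq I_X,\qquad \Gamma_X\cdot I_Y,\ \Gamma_Y\cdot I_X\subseteq\Gamma_X.\tag{8}$$

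*Proof.* Write $M_v=M_v(X)$.

*Step 1: the bimodule.* For independent $i,j$ let $I_{ij}=\{a\in A_{ij}:\tau(a)\in M_j\}$. Then $\overline{I_{ij}}=I_{-j,-i}$. By (3), $B_{mi}I_{ij}\subseteq I_{mj}$ and $I_{ij}B_{jm}\subseteq I_{im}$ for independent $i,j,m$. Such moves lead from any independent pair to any other, changing both positions at least once. Hence $B_{mi}I_{ij}B_{jn}\subseteq I_{mn}$ by fullness. The bimodule $I$ generated by the $I_{ij}$ therefore satisfies $e_mIe_n=I_{mn}$ for independent $m,n$. It is closed under division by $S$.

*Step 2: if $u=T(x,y)\in X\cap U_v$, then $ex\in I$.* First let $v=e_i$. Take independent $i,j,m,n$, and $b\in B_{jm}$, $b'\in B_{nj}$. Rescale $b$ so that $\tau(b)$ normalizes $X$. Two applications of (4) give
$$[\tau(sb'),[\tau(b),u]]=\tau(sb'bx).$$
So $b'bx\in I$, and $e_mx\in I$ by fullness.

Now let $v=e_i+e_j$. Take $a\in B_{ij}$, rescaled so that $\tau(a)$ normalizes $X$. Formula (5) gives an element of $X\cap U_j$ with first coordinate $xa-e_{-i}\bar ya$. Hence $exa\in I$, and so $exe_i\in I$. Likewise $exe_j\in I$.

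*Step 3: the group $\Gamma$.* Put $\Gamma_i=\{h\in\mathcal H\cdot e_i:T(h)\in M_i\}$. It contains $\phi(e_{-i}Ie_i)$ by (3).

Let $h=(x,y)\in\mathcal H\cdot v$ and $T(h)\in M_v$. Take $a\in B_{ij}$, where $i$ occurs in $v$ and $\pm j$ do not. Rescale $h$ so that $T(h)\in X$. By (5) for $v+e_j$, we have $T(h\cdot sa)\tau(-s\bar ya)\in X$ for almost all $s$. Step 2 gives $\bar ya\in I$, so the second factor can be removed. Thus
$$y\in I,\qquad h\cdot B_{ij}\subseteq\Gamma_j.\tag{9}$$
By fullness and (1), $\Gamma_i\cdot B_{ij}\subseteq\Gamma_j$ for all $i,j$. The commutator formula in (1) gives $\overline{\pi\Gamma_i}\,\pi\Gamma_j\subseteq I$ for independent $i,j$, and hence for all $i,j$.

So the group $\Gamma$ generated by $\phi(I)$ and the $\Gamma_i$ has the stated closure properties, and $\Gamma\cdot e_i=\Gamma_i$. Moreover, (7) holds for $h\in\mathcal H\cdot v$. For the forward implication, write $v$ as a sum of products from $B_{ij}B_{ji}$ and use (9) and (1). For the converse, split $h=h\cdot v$ by (1).

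*Step 4: the remaining claims.* Apply (3), (1) and (5) as above, with one factor in $X$ and the other in $Y$. This gives (8) for the pieces $I_{ij}$ and $\Gamma_i$ with independent indices. Fullness and (1) then give (8) in general.

Both sides of (7) imply $ex\in I$. We can then make $ex=0$ by multiplying by the elements $T(-e_mxe_i,0)\in M_v$. By (2) and $I^2\subseteq I$, this changes $q(x,y)$ only by $\phi(I)$. So (7) and the claim about generators follow from Step 3. Finally, $M_v$ determines some $I_{mi}$ and some $\Gamma_i$, and these determine $I$ and $\Gamma$ by fullness and (1). ∎

The construction of $(I,\Gamma)$ is invariant under signed permutations of the indices, so we may relabel freely. Put $W_X=I_X+\pi\Gamma_X$. By (7), every $T(x,y)\in M_v(X)$ has $x\in W_X$ and $y\in I_X$.

**Lemma 2.** *Take $B=C$, $A=\mathcal A$ and $S=\{1\}$. Let $X\le C^*$ be normalized by $E$.*

*(a) $N(X)=[N(X),E]$.*

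*(b) Suppose $X\trianglelefteq H$ and $E\le H\le C^*$. Let $R_H\subseteq\mathcal A$ be the ring generated by $W_H$, $\overline{W_H}$ and the centre of $C$. Then $J=W_XR_H+R_H\overline{W_X}$ is an ideal of $R_H$, and*
$$R_He=W_H,\quad Je=W_X,\quad eJ^2\subseteq I_X\mathcal A,\quad N(H)\subseteq R_H,\quad N(X)\subseteq1+J.$$

*Proof.* (a) The group $X'=[N(X),E]\le N(X)$ is normalized by $E$. By (3), $I_{X'}=I_X$. By (5), $\Gamma_{X'}$ contains $\Gamma_X\cdot C_{ij}$ for independent $i,j$. Hence $\Gamma_{X'}=\Gamma_X$, and $X'$ contains all root elements of $X$.

(b) By (8), $R_HW_X\subseteq W_X$, so $J$ is an ideal. Likewise $R_HW_H\subseteq W_H$. Since $e\in W_H$, we get $R_He=W_H$. Then $Je=W_XI_H+R_HI_X=W_X$. Since $J\subseteq Je\mathcal A+R_He\mathcal A$, we have $eJ^2\subseteq eJe\mathcal A=I_X\mathcal A$. The last two inclusions hold for root elements, and $E\subseteq R_H$. ∎

## 4. The big cell

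Fix a thick group $X$, and put $(I,\Gamma)=(I_X,\Gamma_X)$ and $M_v=M_v(X)$. Note that $B'\subseteq I$. Let $\mathcal X$ be the set of all thick groups with this pair $(I,\Gamma)$. Define
$$\mathcal N=\{g\in U(A):\mathcal X^g=\mathcal X\},\qquad \Omega=\{g\in U(A):\mathcal X^g\cap\mathcal X\ne\varnothing\}.$$
Then $\mathcal N$ is a group, and $\Omega=\Omega^{-1}=\mathcal N\Omega\mathcal N$ contains the normalizer of $X$.

**Lemma 3.** *(a) If $g\in\Omega$ commutes with $v$, then $g\in\mathcal N$.*

*(b) Every $M_v$ lies in $\mathcal N$. In particular $E\le\mathcal N$.*

*Proof.* If $g\in U(A)$ commutes with $v$, then $M_v(Y^g)=M_v(Y)^g$ for every $Y$, and likewise for $\bar v$. We claim that if such a $g$ normalizes $M_v$ and $M_{\bar v}$, then $g\in\mathcal N$.

Indeed, let $Y\in\mathcal X$. Then $M_v(Y^g)=M_v$ and $M_{\bar v}(Y^g)=M_{\bar v}$. This gives the thickness condition for those $b\in B_{ij}$ for which exactly one of $i,j$ occurs in $v+\bar v$. Formula (3) gives it for the others. So $Y^g\in\mathcal X$ by Lemma 1. The same applies to $g^{-1}$, which proves the claim.

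Part (a) follows by choosing $Y$ with $Y,Y^g\in\mathcal X$.

For (b), let $f=\tau(a)$ or $T(h)$ be a root element with $a\in I$ or $h\in\Gamma$. Choose $m$ independent of its indices. For $x\in W_X$, formulas (6) and (8) give $e(f-1)x\in I$ and $q\gamma(f)\cdot x\in\Gamma$. By (4) and (7), $f$ normalizes $M_m$ and $M_{-m}$. Now apply the claim. ∎

**Proposition 4.** *Let $A=B\times B$, with $B$ diagonal and with either the exchange involution or the componentwise one. Let $v=e_1+e_2$ and $g=(g_1,g_2)\in\Omega$. Suppose that $d=vgv$ is invertible in $vAv$. In the componentwise case, suppose also that $g_2=1$. Then $g\in\mathcal N$.*

*Proof.* Write $gvd^{-1}=v+x+y$ with $x\in v^\perp Av$ and $y\in\bar vAv$. Since $\overline{gv}\,gv=0$, we have $u=T(x,y)\in U_v$ and $gv=ud$. In the same way, $g^{-1}\bar v=u'\bar d$ with $u'\in U_{\bar v}$.

The element $p=u^{-1}gu'$ satisfies $pv=d$ and $p^{-1}\bar v=\bar d$, so it commutes with $v$. By Lemma 3, it suffices to show that $u\in M_v$ and $u'\in M_{\bar v}$.

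We may multiply $g$ on the left by $M_v$ and on the right by $M_{\bar v}$. Each step below is written for $u$. Before going on, we apply it to $u'$ as well, replacing $g,v$ by $g^{-1},\bar v$.

For the current $g$, choose $Y$ with $Y,Y^g\in\mathcal X$. Call $a\in B_{ij}$ *small* if $\tau(a)$ and $g\tau(a)g^{-1}$ both lie in $Y$. Every $a$ has a small multiple $sa$. We write $x=(x_1,x_2)$ and $d=(d_1,d_2)$.

**Step 1: $ex\in I$.** Let $a\in B_{1,-2}$ be small. Note that $a-\bar a\in vB\bar v$.

*Exchange case.* Since $B'\subseteq I$, we may assume that $ex_1=0$. This means that $e_ig_1v=0$ for $|i|\ge3$. Take $b\in B_{ij}$, with $i,j$ independent and $|i|,|j|\ge3$. Put
$$\alpha=g_1(a-\bar a)g_1^{-1},\qquad\beta=b-\bar b,\qquad w=e_j+e_{-i}.$$
Then $\alpha^2=\beta^2=\beta\alpha=0$, so $[1+s\beta,1+\alpha]=1-s\alpha\beta$. Also $\alpha\beta\in w^\perp Bw$. An element of $U(A)$ is determined by its first component, so
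$$[\tau(sb),\,g\tau(a)g^{-1}]=T(-sz,0)\in U_w,\qquad z=(\alpha\beta,0)\in A.$$
This lies in $Y$ for almost all $s$. By (7), the ideal $\{c\in B':(c,0)\in I\}$ contains
$$v\alpha\beta=d_1(a-\bar a)g_1^{-1}(b-\bar b).$$
By fullness it contains $\bar vg_1^{-1}e_i$. As $g_2=\bar g_1^{-1}$, applying the involution gives $(0,e_{-i}g_2v)\in I$. Hence $e_{-i}x=(0,e_{-i}g_2vd_2^{-1})\in I$.

*Componentwise case.* Here $x_2=0$. By relabelling, it suffices to treat $e_3x$. Put $r=(e_3+e_4)(1-x_1)\in B$, so that $rg_1v=0$. For $b\in B_{-3,4}$ let
$$t=\tau(\bar rbr)\in U_{e_1+e_2+e_3+e_4}.$$
By (3), we can rescale $b$ so that $t\in Y$.

Since $rg_1v=0$, the element $t$ commutes with $g_1\tau(a)g_1^{-1}$. Hence $[g\tau(a)g^{-1},t]=(1,[\tau(a),t])$. So $\tau(a)$ commutes with $t$ modulo $Z=\{f:(1,f)\in Y\}$, which is a normal subgroup of the second projection of $Y$.

For small $c\in B_{43}$, the element $\tau(a)$ also commutes with $\tau(c)$. Modulo $Z$, it therefore commutes with
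$$t^{-1}t^{\tau(c)}=\tau(\bar rbc)=T(-\bar x_1bc,\ bc-\overline{bc})\in U_3,$$
where we used (5). The same holds for $sc$, for almost all $s$. Now (4) and (7) give $(0,(a-\bar a)\bar x_1bc)\in I$. By fullness and the involution, $(0,e_3x_1)\in I$. Since $B'\subseteq I$, also $e_3x=(e_3x_1,0)\in I$.

The rest of the proof is the same in both cases and does not use $g_2=1$.

**Step 2: reduction to $x=0$.** By Step 1 we may assume that $h=(x,y)\in\mathcal H$. For small $a\in B_{1,-2}$ put $\mu=d(a-\bar a)\bar d$. Then
$$f=g\tau(a)g^{-1}=1+u\mu\bar u\in Y,\qquad f-1\in e_3^\perp Ae_3^\perp .$$
So $f$ normalizes $M_3$. For $c\in\bar vIe_3$, formula (4) gives
$$[f,T(c,0)]=T(u\mu c,\,-\bar c\mu c)\in M_3 .$$
As $uv=v+x+y$, criterion (7) reads
$$\mu c\in I,\qquad y\mu c\in I,\qquad h^*\cdot\mu c\dotplus(0,-\bar c\mu c)\in\Gamma.\tag{10}$$

Let $\mathfrak r$ be the additive span of all $\mu cb$ with $b\in e_3Bv$. By fullness, $\mathfrak r=\sum_\mu\mu Iv$, so it is a right ideal of the ring $vIv$. Since $d$ is invertible and $B'\subseteq I$, both projections of $\mathfrak r$ equal $vBv$. Choose $r=(v,*)$ and $r'=(*,v)$ in $\mathfrak r$. Then $(v-r)(v-r')=0$, so
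$$v=r+r'-rr'\in\mathfrak r .$$
Now (10) gives $y\in I$ and $x\in\pi(\Gamma\cdot v)$. After one more multiplication by $M_v$, we may assume that $x=0$. The conclusions of this step hold for the new $g$ as well.

**Step 3: $h\in\Gamma$.** Now $u$, $u'$ and hence $g$ commute with $v+\bar v$. Let $b\in B_{ij}$ be small, with $\{|i|,|j|\}=\{1,2\}$. Then $f=g\tau(b)g^{-1}\in Y$ has $f-1\in(v+\bar v)A(v+\bar v)$, so it normalizes $M_3$. By (4) and (7), $(f-1)B_{m3}\subseteq I$ for $|m|\le2$. Hence $g(b-\bar b)\bar g\in I$.

The group $B_{1,-2}=B_{12}B_{2,-1}B_{-1,-2}$ is spanned by the products
$$bb'b''=(b-\bar b)(b'-\bar b')(b''-\bar b'').$$
So $ga\bar g\in I$ for all $a\in B_{1,-2}$, and $da\bar d=vga\bar g\bar v\in I$. Therefore $(0,-\bar c\mu c)=\phi(-\bar cda\bar dc)$ lies in $\Gamma$. By (10) and (1), $h^*\cdot\mathfrak r\subseteq\Gamma$. Thus $h^*=h^*\cdot v\in\Gamma$, and $u\in M_v$. ∎

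## 5. Overgroups and unitary subgroups

The next lemma moves commutators into the big cell.

**Lemma 5.** *Let $R$ be a semisimple Artinian ring, with orthogonal idempotents $v+w=1$. Let $\mathcal E$ be generated by $1+vRw$ and $1+wRv$. Let $z_\nu=a_\nu wb_\nu$ for $\nu=1,2$, where $a_\nu,b_\nu\in R$.*

*(a) There are $f,f'\in\mathcal E$ such that both elements $vf(1+z_\nu)f'v$ are invertible in $vRv$.*

*(b) There is $f\in\mathcal E$ with $vf^{-1}(1+z_1)fv=v$.*

*Proof.* We may assume that $R$ is the endomorphism ring of a finite-dimensional space over a division ring. Two subspaces of equal dimension have a common complement, because a space is never the union of two proper subspaces.

The group $\mathcal E$ is transitive on subspaces $V$ of dimension $\operatorname{rk}v$. Indeed, an element of $1+vRw$ moves a common complement of $V$ and $\operatorname{im}v$ to $\operatorname{im}w$. An element of $1+wRv$ then moves the image of $V$ to $\operatorname{im}v$. The same holds in dimension $\operatorname{rk}w$.

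(a) The kernel of $1+z_\nu$ has dimension at most $\operatorname{rk}w$. Choose $V$ of dimension $\operatorname{rk}v$ meeting both kernels trivially. Choose a common complement $V'$ of the two spaces $(1+z_\nu)V$. Take $f,f'$ with $f'(\operatorname{im}v)=V$ and $fV'=\operatorname{im}w$.

(b) Take $f$ with $f(\operatorname{im}v)\subseteq\ker z_1$. ∎

**Proposition 6.** *Let $B$ be a locally finite framed ring, and let $G\le B^*$ be normalized by $E=E(B)$. Suppose that (a) $E\le G$, or (b) $G\le U(B)$. Then $[G,E,E]\le N(G)$.*

*Proof.* An element of $[G,E,E]$ is a word in finitely many $g\in G$ and generators $\tau(a)$. Collect these $g^{\pm1}$ and $a$, the idempotents, finitely many elements witnessing fullness, and the images of all of these under the involution. Over a suitable finitely generated subring of $k$, they generate a module-finite framed algebra $B_1$. Replace $B$ and $G$ by $B_1$ and $G\cap B_1^*$. So we may assume that $k$ is Noetherian and $B$ is a finite $k$-module.

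Put $A=B\times B$, with $E$ diagonal. In case (a), use the exchange involution, so that $G\le U(A)$. In case (b), use the componentwise involution and identify $G$ with $G\times1$. Let $H=GE$, and let $F$ be generated by the root elements of $U(A)$ in $H$. By Lemma 1 with $S=\{1\}$, we have $H\cap U_i\le F$.

We have $G\cap F\le N(G)$. This is clear in case (a). In case (b), a root element of $H$ has the form $(uu'^{-1},1)(u',u')$, where $u'\in E$ and $uu'^{-1}$ is a root element of $G$. So $F\le N(G)E$, while $G\cap E=1$. It therefore suffices to prove that $gEg^{-1}\le F$ for all $g\in[G,E]$.

*Localization.* Let $\mathfrak m$ be a maximal ideal of $k$, and let $\psi\colon A\to A_{\mathfrak m}$ be the localization map. We apply §§3–4 to $B_{\mathfrak m}\subseteq A_{\mathfrak m}$, with $S$ the image of $k\setminus\mathfrak m$. Choose $s_0\notin\mathfrak m$ annihilating $\ker\psi$. Then $\psi$ is injective on $s_0A$. The groups
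$$X=\psi\big(H\cap(1+s_0A)\big),\qquad X_0=\psi\big(F\cap(1+s_0A)\big)$$
are thick. By injectivity they have the same intersection with each $U_i$. So $X_0\in\mathcal X$, where $\mathcal X$ is formed from $X$. Also $\psi(H)$ normalizes $X$, so $\psi(H)\subseteq\Omega$.

*We claim that $\psi([G,E])\le\mathcal N$.* Since $\psi(E)\le\mathcal N$, it suffices to treat $z=\psi([g,\tau(a)])$ with $g\in G$. After relabelling, $a\in B_{3,-4}$. Put $v=e_1+e_2$, $w=e_3+e_4$ and $p=v+w$. Since $\tau(-a)p=p$, we have
$$pzp=p+\psi\big(pg\,w\,(a-\bar a)\bar gp\big).$$

The ring $R=pB_{\mathfrak m}p$ is semilocal. For $b$ in $vRw$ or $wRv$, the element $\tau(b)\in\mathcal N$ commutes with $p$, and $\tau(b)p=p+b$. Apply Lemma 5 to the two components of $pzp$ modulo the Jacobson radical of $R$, and lift $f,f'$ to products of such $\tau(b)$.

In case (a) we obtain $fzf'\in\Omega$ with invertible $v$-corner. In case (b) we obtain $f^{-1}zf\in\Omega$ with invertible $v$-corner and second component $1$. Proposition 4 gives $z\in\mathcal N$, as claimed.

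*Conclusion.* Let $g\in[G,E]$, and let $\tau(a)$ be a generator of $E$. By the claim, $X_0^{\psi(g)}$ is thick. By injectivity, the additive group
$$\{\lambda\in k: g\tau(\lambda a)g^{-1}\in F\}$$
contains $s_1(k\setminus\mathfrak m)$ for some $s_1\notin\mathfrak m$. It therefore contains the ideal $s_1k$. As $\mathfrak m$ varies, these ideals sum to $k$. Hence $g\tau(a)g^{-1}\in F$. ∎

## 6. Proof of Theorem A

Here $S=\{1\}$. Since $E$ is perfect, the three subgroups lemma gives:

> **(T)** If $[D,E,E]$ is trivial in a quotient of $\langle D,E\rangle$, then so is $[D,E]$.

Put
$$H=GE,\quad H_1=[H,E],\quad F=N(H),\quad N=N(G),\quad D=G\cap F .$$
Then $F=DE$. By Proposition 6(a) and Lemma 2(a), $F=[H_1,E]$. So $F\trianglelefteq H_1\trianglelefteq H$.

### Part 1

Let $B=R_H$ and $J$ be given by Lemma 2(b) for $G\trianglelefteq H$. The ring $B$ is framed and locally finite. Since $eBe=I_H$, we have $E(B)\le F\le U(B)$. Proposition 6(b) therefore applies to $D\le U(B)$. It gives $[D,E,E]\le N'$, where $N'$ is generated by the $E(B)$-conjugates of the root elements of $D$.

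Now $N'\subseteq1+J$, so $[D,E]\subseteq1+J$ by (T). Hence
$$E(B)\le F=[F,E]\le[D,E]E\subseteq1+C'+J .$$
Thus $B_{ij}=C_{ij}+e_iI_Ge_j$ for independent $i,j$. This means that $E(B)\le NE$, and so $N'\le N$. Consequently
$$F=[F,E,E]\le[D,E,E]E\le NE .$$
So $F=NE$ and $N\trianglelefteq F$. By (T), $[D,E]\le N$. Together with Lemma 2(a), this gives $N=[D,F]$.

Suppose that $G'\le G$ is normalized by $E$ and normalizes $F$. Then $G'$ normalizes $D$ and $N$. Also $[G',E]\le D$, so $[G',E,E]\le N$. By (T),
$$[G',E]\le N.\tag{11}$$
Taking $G'=[G,E]\le H_1$ gives $[G,E,E]\le N$. The reverse inclusion follows from Lemma 2(a).

### Part 2

By (11), it suffices to show that $F\trianglelefteq H$. Let $F'$ be an $H$-conjugate of $F$. It is perfect and normal in $H_1$. We show that $E\le F'$. Then $F=[H_1,E]\le F'$ for every conjugate $F'$, and normality follows.

Let $R\subseteq C$ be the additive span of $H_1$. For a subgroup $X\le H_1$, let $\omega(X)$ be the additive span of $X-1$. If $X\trianglelefteq H_1$, then $\omega(X)R=R\,\omega(X)$ is an ideal. Recall that $\omega(E)=C'$.

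The ring $R/\omega(F)R$ is a quotient of $e_0Re_0$, so it satisfies $c_{4l^2}=0$. By conjugation, so does $R/\omega(F')R$.

On the other hand, the values of $c_{4l^2}$ on $C'$ span $C'$. To see this, list the $4l^2$ pairs of nonzero indices as $(i_r,j_r)$. Take $x_r\in C_{i_rj_r}$ and $y_r\in C_{j_ri_{r+1}}$, with the two outer indices arbitrary. Only the identity permutation contributes, and the resulting products span $C'$ by fullness. Hence
$$e\in\omega(F')R.\tag{12}$$

Put $Z=[F',F,F]\trianglelefteq H_1$. Modulo $\omega(Z)R$, the group $F'$ commutes with $E$ by (T), and hence with $C'=eRe$. So $f\mapsto ef$ is a homomorphism from $F'$ to the central units of the image of $C'$. It is trivial because $F'$ is perfect. Thus $e\,\omega(F')\subseteq\omega(Z)R$. By (12), $e\in\omega(Z)R$, and so
$$e=e^3\in e\,\omega(Z)^2R.\tag{13}$$

Now let $J$ be the ideal of Lemma 2(b) for $F'\trianglelefteq H_1$; note that $N(H_1)=F$. Put $D'=[F',F]\le F\cap F'$. By part 1, $[D',E,E]\le N(F')\subseteq1+J$. By (T), $D'$ commutes with $E$ modulo $J$. As $D'$ is normal in $F=[F,E]$, it commutes with $F$ modulo $J$. So $Z\subseteq1+J$.

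Since $eJ^2\subseteq I_{F'}\mathcal A$, formula (13) shows that $e$ lies in the first projection of $I_{F'}$. Choose $r=(e,*)\in I_{F'}$. Then $\bar r=(*,e)$, and $e=r+\bar r-r\bar r\in I_{F'}$. Hence $E\le F'$. ∎

## 7. Proof of Theorem B

Let $k$ be the fixed subring of $K$. Quasi-finiteness means that $C$ is a direct limit of module-finite $K$-algebras. So a finite subset of $C$ lies in a subalgebra spanned over $K$ by finitely many elements $b_r$, one of which is $1$. Let $\lambda_t\in K$ be the structure constants together with the coordinates of the given subset. The ring $k_1[\lambda_t]$ is finite over $k_1=\mathbb Z[\lambda_t+\bar\lambda_t,\lambda_t\bar\lambda_t]\subseteq k$, and hence so is the ring spanned over it by the $b_r$. Thus $C$ is locally finite over $k$, and Theorem A(2) applies.

It remains to translate that theorem into the language of levels. Note that $\mathsf E=N(\mathrm U(P))$, $I_{\mathsf E}=C'$ and $\Gamma_{\mathsf E}=\Lambda$.

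**Step 1: for an augmented level $L=(I,\Gamma)$, the set $\mathrm U(P,L)$ is a group normalized by $\mathsf E$, and its root elements are those of $L$.** By (2), the set
$$\Delta=\{h:\pi h\in I,\ q(h)\in\Gamma\}$$
is a subgroup of the Heisenberg group, and $\Delta\cdot R_L\subseteq\Delta$. We have $\mathrm U(P,L)=\gamma^{-1}(\Delta)$. By (6), $\gamma(f)\cdot I\subseteq\Delta$ for every root element $f$ of $\mathsf E$. The first two assertions now follow from the identities
$$\gamma(gg')=\gamma(g)\cdot g'\dotplus\gamma(g'),\qquad \gamma(fgf^{-1})=\big(\gamma(f)\cdot(g-1)\dotplus\gamma(g)\big)\cdot\bar f .\tag{14}$$
The third follows from (6).

**Step 2: the level of a group.** Let $G$ be normalized by $\mathsf E$. Let $R\subseteq\mathcal A$ be the ring generated by $K,C',\pi\Lambda,W_G$ and their images under the involution. Put
$$I=W_GR+R\,\overline{W_G},\qquad \Gamma=\big\langle\,\Gamma_G\cdot R,\ \Lambda\cdot I,\ \phi(I)\,\big\rangle .$$
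Apply Lemma 2(b) and (8) to $G\trianglelefteq G\mathsf E$. They show that $I$ is an ideal of $R$, that $Ie=W_G$, and that $\Gamma\cdot e=\Gamma_G$.

So $(I,\Gamma)$ is an augmented level whose root elements are those of $G$. By the axioms, every equivalent augmented level contains it. Call its class $L=L(G)$; then $\lfloor L\rfloor=(I,\Gamma)$. By Step 1, every level arises in this way.

**Step 3: $[G,\mathsf E]=\mathrm{EU}(P,L)$.** By Theorem A(2), the group $\mathsf N=\mathrm{EU}(P,L)$ is generated by the $\mathsf E$-conjugates of $[G,E]$. So $\mathsf N\le[G,\mathsf E]$. The set $\{f\in\mathsf E:[G,f]\subseteq\mathsf N\}$ is a normal subgroup of $\mathsf E$ containing $E$. Since $\mathsf E=[\mathsf E,E]$ by Lemma 2(a), it is all of $\mathsf E$.

It follows that $G$ normalizes both $\mathsf N$ and $\mathsf F=\mathsf N\mathsf E=\mathrm{EU}(P,\widehat L)$. Moreover,
$$[G,\mathsf F]\le\mathsf N\le\mathrm U(P,\lfloor L\rfloor).$$

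**Step 4: $G$ normalizes $\mathrm U(P,\lfloor L\rfloor)$.** The span of $E$ contains all the idempotents of the frame. Hence $R$ is the $K$-span of $\mathsf F$ in $\mathcal A$, and $I$ is the ideal of $R$ generated by $\mathsf N-1$. So the group
$$\Delta'=\big\langle\,\gamma(\mathsf N)\cdot R,\ \gamma(\mathsf F)\cdot I,\ \phi(I)\,\big\rangle$$
is invariant under conjugation of both coordinates by $G$. Since $\gamma$ commutes with conjugation, it suffices to show that $\Delta'=\Delta$. Step 1 and (14) give $\Delta'\le\Delta$.

For $b\in C_{ij}$ and $x\in e_jI$, with $i,j$ independent, we have $\gamma(\tau(b))\cdot x=(bx,0)$. So $\Delta'$ contains $(x,0)$ for every $x\in e_iI$. Adding such elements and using (2), we see that if $\pi h\in I$, then $h\in\Delta'$ is equivalent to $q(h)\in\Delta'$.

Apply this to $\gamma(T(h^*))\cdot r\in\Delta'$, where either $h\in\Gamma_G\cdot e_i$ and $r\in R$, or $h\in\Lambda\cdot e_i$ and $r\in I$. By (6), we get $h\cdot r\in\Delta'$. Together with $\phi(I)$, these elements generate $\Gamma$. Thus $\Gamma\le\Delta'$, and therefore $\Delta\le\Delta'$.

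Steps 3 and 4 prove that $\mathrm{EU}(P,L)\le G\le\mathrm{GU}(P,\lfloor L\rfloor)$.

**Step 5: the converse and uniqueness.** Let $L$ be any level. Put $V=\mathrm U(P,\lfloor L\rfloor)$ and $G^*=\mathrm{GU}(P,\lfloor L\rfloor)$. Inside the normalizer of $V$, the set $G^*$ is the centralizer of $\mathrm{EU}(P,\widehat L)$ modulo $V$. So it is a group that contains $V$ and is normalized by $\mathsf E$.

By Step 3, every root element of $G^*$ lies in $[G^*,\mathsf E]\le V$. Hence $L(G^*)=L$ and $[G^*,\mathsf E]=\mathrm{EU}(P,L)$. Every group between $\mathrm{EU}(P,L)$ and $G^*$ is therefore normalized by $\mathsf E$. Its root elements are exactly those of $L$, so it determines $L$. ∎
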